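\documentclass[12pt]{article}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{{\mathcal R}_P}
\newcommand{\HP}{{\mathcal H}_P}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Adjoints of polytopes by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Kohn and Ranestad that a polytope with a simple hyperplane arrangement has a unique adjoint hypersurface.
We order the vertices by height and construct the adjoint with one interpolation step at each vertex.
Every step has exactly one solution.
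This shows at once that the adjoint exists, that it is unique, that it misses the vertices, and that the associated first cohomology group vanishes.
The same ordering yields the base scheme and the linear span of the Wachspress coordinates.
\end{abstract}

\section{Introduction}
Wachspress coordinates are rational functions which write each point of a convex polytope as a convex combination of the vertices.
Their common denominator is known as the \emph{adjoint}.
For a polygon, Wachspress~\cite{Wachs75} obtained it from the points in which the lines of non-adjacent edges meet.
Warren~\cite{War96} found a formula for it in all dimensions, as a sum over a triangulation of the dual polytope.
Kohn and Ranestad~\cite{KR} then proved that Wachspress' description by vanishing conditions also holds in all dimensions, provided that the facet hyperplanes are in general position.
This article gives a simpler proof of their theorem.

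\paragraph{\textbf{The theorem of Kohn and Ranestad.}}
Throughout, $P\subset\R^n$ is a convex polytope of dimension $n\geq1$ with $d$ facets, and $\R^n$ lies in an affine chart of the complex projective space $\PP^n$.
The facets span an arrangement $\HP$ of $d$ hyperplanes in $\PP^n$.
It is \emph{simple} if no $n+1$ of these have a common point.
As $d\geq n+1$, this means that any $n+1$ or fewer of their equations are linearly independent.

A \emph{flat} is a non-empty intersection of hyperplanes in $\HP$; we count $\PP^n$ as a flat.
A flat is \emph{residual} if it contains no vertex of $P$, or equivalently no non-empty face.
The \emph{residual arrangement} $\RP$ is the union of the residual flats, with its reduced structure.
The following statement combines~\cite[Thm.~1.5]{KR} with its stronger version~\cite[Thm.~2.1]{KR} (for a proof, see Section~\ref{sec:adjoint}).

\begin{theorem}[Kohn--Ranestad]
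\label{thm:main}
Suppose that $\HP$ is simple.
Up to scaling, exactly one nonzero form of degree $d-n-1$ vanishes on $\RP$.
This form is nonzero at every vertex of~$P$.
Furthermore, $h^1(\PP^n,\mathcal{I}_{\RP}(d-n-1))=0$.
\end{theorem}

The form in the theorem defines the \emph{adjoint hypersurface} $A_P$.
To construct it, we order the vertices by a linear height function.
We prescribe the value zero on $\RP$ and a nonzero value at the lowest vertex.
Then we visit the other vertices from bottom to top, and at each of them we extend the form to the span of the edges that descend from it.
On that span the form is already known along exactly $d-n$ hyperplanes.
This is just the right amount of data for a form of degree $d-n-1$.
At the highest vertex all edges descend, so the last step produces a form on $\PP^n$.

\begin{example}
If $P$ is a pentagon, we look for a conic through five residual points.
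The line of each edge contains two of them.
Hence the value at the lower endpoint of the edge determines a quadratic form on that line, and with it the value at the upper endpoint.
Climbing from the lowest vertex, we obtain compatible quadratic forms on the three lines of $\HP$ that miss the highest vertex.
They extend uniquely to the plane.

If $P$ is a perturbed cube, we look for a quadric through three skew lines.
Starting from the lowest vertex, we extend three times to the line of an edge, three times to the plane of a facet, and finally to $\PP^3$.
When we reach the plane of a facet, the form is known there on three lines: one is residual, and the other two are spanned by the edges of the facet that miss its highest vertex.
\hfill$\diamondsuit$
\end{example}

\paragraph{\textbf{Wachspress coordinates.}}
Let $\HP$ be simple, and let $\ell_H$ be an equation of $H\in\HP$.
Up to a scalar, the numerator of the Wachspress coordinate of a vertex $u$ is the form
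$$
\omega_u:=\prod_{H\in\HP:\,u\notin H}\ell_H
$$
of degree $d-n$.
Two further results, \cite[Thms.~1.10 and~1.11]{KR}, have separate inductive proofs in that article.
Our ordering gives both in a few lines (see Section~\ref{sec:wachspress}).

\begin{theorem}[Kohn--Ranestad]
\label{thm:wachspress}
Suppose that $\HP$ is simple.
The forms $\omega_u$ cut out $\RP$ as a scheme, and they are a basis of $H^0(\PP^n,\mathcal{I}_{\RP}(d-n))$.
\end{theorem}

\paragraph{\textbf{Earlier proofs.}}
Kohn and Ranestad prove Theorem~\ref{thm:main} by a double induction on $n$ and~$d$.
They remove a facet, compare the residual arrangements of three polytopes in an exact sequence of ideal sheaves, and compute its cohomology with a further induction over the faces that the facet cuts off.
Br\"user and Weigert~\cite{BW} extend existence and uniqueness to arbitrary polytopes by prescribing orders of vanishing.
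They derive existence from Warren's formula with suitably chosen triangulations, and uniqueness from canonical forms of positive geometries.
Existence alone also follows from Warren's linear precision identity (see~\cite[Prop.~1.7]{KR} and~\cite{BaW,Gaetz}), or from a sum over the vertices with determinantal coefficients whose terms of top degree cancel (see~\cite{Telen}).
The proof below obtains all assertions of Theorem~\ref{thm:main} from a single pass through the vertices of $P$.
It needs no second polytope, no formula for the adjoint and no residues.
Sheaves enter only to translate the assertion on $h^1$.

Both of our lemmas are classical, and we include their proofs.
The first belongs to the theory of interpolation on hyperplane arrangements; see Chung and Yao~\cite{CY}, Hakopian and Sahakian~\cite{HS}, and de~Boor, Dyn and Ron~\cite{BDR}.
The second sorts the faces of a simple polytope by their highest vertex.
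This device is dual to the shellings of Bruggesser and Mani~\cite{BM}, and is familiar from the work of McMullen~\cite{McM} and Kalai~\cite{Kalai}.
The closest predecessor of our argument is the proof of~\cite[Prop.~2.6]{KR}, where forms are extended from one vertex over the cut-off faces, in order of dimension.
Our observation is that, in order of height, such an extension runs through the whole polytope without meeting any consistency condition, so that it proves the theorem by itself.

We use the simplicity of $\HP$ in both lemmas, and we do not recover the more general theorem in~\cite{BW}.

\begin{problem}
Is there a similar construction, with Hermite interpolation, for polytopes with non-simple hyperplane arrangements?
\end{problem}

\section{The adjoint}
\label{sec:adjoint}
Let $Y\subset\PP^n$ be a finite union of linear subspaces.
A \emph{piecewise form of degree $k$} on $Y$ is a function on the nonzero vectors of $\C^{n+1}$ over $Y$ which restricts to a form of degree $k$ on each of these subspaces.
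It then restricts to a form on every linear subspace contained in $Y$, since such a subspace lies in one of the given ones.
We deduce Theorem~\ref{thm:main} from the following extension property.

\begin{theorem}
\label{thm:extension}
Suppose that $\HP$ is simple, and let $v$ be a vertex of $P$.
Every piecewise form of degree $d-n-1$ on $\RP\cup\{v\}$ extends to exactly one form of that degree on $\PP^n$.
\end{theorem}

We begin with a single interpolation step.
On a line it is Newton's interpolation at $k+1$ points, and the proof is the same in general.

\begin{lemma}
\label{lem:interpolation}
Let $L$ be a projective space of dimension $m\geq1$, and let $G_0,\ldots,G_k\subset L$ be hyperplanes such that any $m+1$ or fewer of their equations $\ell_0,\ldots,\ell_k$ are linearly independent.
Every piecewise form $f$ of degree $k$ on $G_0\cup\dots\cup G_k$ extends to exactly one form of degree $k$ on $L$.
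\end{lemma}

\begin{proof}
The difference of two extensions has degree $k$ and is divisible by $\ell_0\cdots\ell_k$, so it is zero.

For existence we use induction on $k$.
Let $g$ be a form of degree $k$ on $L$ that equals $f$ on $G_0$.
If $k=0$, we are done.
Otherwise, on each $G_i$ with $i\geq1$, the form $f-g$ vanishes wherever $\ell_0$ does, so it equals $\ell_0q_i$ for a form $q_i$ of degree $k-1$ on $G_i$.
For $1\leq i<j$, the linear space $G_i\cap G_j$ is empty (if $m=1$) or not contained in $G_0$ (if $m\geq2$).
So we may cancel $\ell_0$ to get $q_i=q_j$ on $G_i\cap G_j$.
By induction, the $q_i$ extend to a form $q$ of degree $k-1$ on $L$, and $g+\ell_0q$ extends $f$.
\end{proof}

From now on $\HP$ is simple.
We choose a linear \emph{height function} $\lambda$ on $\R^n$ whose minimum on $P$ is attained only at $v$.
After a small perturbation, the vertices have distinct heights.
We list them from lowest to highest as $v=v_1,v_2,\ldots,v_N$.
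Let $L_j\subset\PP^n$ be the span of $v_j$ and the edges of $P$ that descend from $v_j$.

\begin{lemma}
\label{lem:height}
The space $L_j$ is a flat, and a flat $M$ through $v_j$ has $v_j$ as its highest vertex if and only if $M\subset L_j$.
Moreover, $L_1=\{v\}$, $L_N=\PP^n$, and $\dim L_j\geq1$ for $j\geq2$.
\end{lemma}

\begin{proof}
Exactly $n$ hyperplanes in $\HP$ pass through $v_j$.
We take them as the coordinate hyperplanes of affine coordinates $x_1,\ldots,x_n$ that are non-negative on $P$.
Then each positive coordinate axis begins with an edge of $P$, and the flats through $v_j$ are the projective closures of the coordinate subspaces.
We write $\lambda=\lambda(v_j)+\sum_i c_ix_i$.
No $c_i$ is zero, as the endpoints of an edge have distinct heights, and $L_j$ is the flat spanned by the axes with $c_i<0$.

If $M\subset L_j$, then $\lambda\leq\lambda(v_j)$ on $M\cap P$.
Otherwise $M$ contains an axis with $c_i>0$, and hence a higher vertex.
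Finally, all $c_i$ are positive exactly when $j=1$, and all are negative exactly when $j=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
We set $Y_j:=\RP\cup L_1\cup\dots\cup L_j$, so that $Y_0=\RP$, $Y_1=\RP\cup\{v\}$ and $Y_N=\PP^n$.
Let $Z_j$ be the union of the $d-n$ hyperplanes in $\HP$ that miss $v_j$.
We claim that, for $1\leq j\leq N$,
\begin{equation}
\label{eq:key}
Z_j\cap L_j\;\subset\;Y_{j-1}\;\subset\;Z_j.
\end{equation}
For the first inclusion, let $H\in\HP$ miss $v_j$.
By Lemma~\ref{lem:height}, all vertices in $H\cap L_j$ are lower than $v_j$.
If there are none, then $H\cap L_j\subset\RP$.
Otherwise the highest one is some $v_i$ with $i<j$, and $H\cap L_j\subset L_i$ by the same lemma.
For the second inclusion, note that the residual flats and $L_1,\ldots,L_{j-1}$ all miss $v_j$.
Each of them is an intersection of hyperplanes in $\HP$, and one of these hyperplanes must miss $v_j$.

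Now let $j\geq2$ and $m:=\dim L_j\geq1$.
By~\eqref{eq:key}, we have $Y_{j-1}\cap L_j=Z_j\cap L_j$.
Since $L_j$ is cut out by $n-m$ hyperplanes through $v_j$ and $\HP$ is simple, this is a union of $d-n$ hyperplanes in $L_j$, any $m+1$ or fewer of which have independent equations.
Given a piecewise form of degree $k:=d-n-1$ on $Y_{j-1}$, Lemma~\ref{lem:interpolation} therefore provides exactly one form of degree $k$ on $L_j$ that agrees with it on $Y_{j-1}\cap L_j$.
In other words, the piecewise form extends uniquely to $Y_j=Y_{j-1}\cup L_j$.
Applying this for $j=2,\ldots,N$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=d-n-1$, and let $v$ be any vertex.
Since $v\notin\RP$, we may prescribe zero on $\RP$ and an arbitrary value at a vector representing $v$.
By Theorem~\ref{thm:extension}, evaluation at this vector is an isomorphism from the space of forms of degree $k$ vanishing on $\RP$ to $\C$.
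This proves the first two assertions.

As $H^1(\PP^n,\mathcal{O}_{\PP^n}(k))=0$, the last assertion says that every global section of $\mathcal{O}_{\RP}(k)$ is the restriction of a form on $\PP^n$.
Such a section restricts to a form on each residual flat, so it gives a piecewise form on $\RP$.
It is determined by that piecewise form because $\RP$ is reduced.
We assign the value zero at $v$ and extend to $\PP^n$ by Theorem~\ref{thm:extension}.
\end{proof}

\section{The Wachspress coordinates}
\label{sec:wachspress}
We keep the notation of Section~\ref{sec:adjoint} and write $\omega_j:=\omega_{v_j}$.
The zero locus of $\omega_j$ is $Z_j$.
The following argument is a geometric version of the known relation between shellings and ideals with linear quotients~\cite{HHZ}.

\begin{proof}[Proof of Theorem~\ref{thm:wachspress}]
By~\eqref{eq:key}, the form $\omega_j$ vanishes on $Y_{j-1}$, and in particular on $\RP$.
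Let $f$ be a form of degree $e\geq d-n$ that vanishes on $Y_{j-1}$.
Then $f|_{L_j}$ is divisible by $\omega_j|_{L_j}$.
For $j=1$ this holds because $L_1$ is a point at which $\omega_1$ is nonzero.
For $j\geq2$ it holds because $f$ vanishes on the $d-n$ distinct hyperplanes of $L_j$ that make up $Z_j\cap L_j$.
Hence there is a form $g_j$ of degree $e-(d-n)$ such that $f-g_j\omega_j$ vanishes on $L_j$, and thus on $Y_j$.

Running through $j=1,\ldots,N$, we see that every form of degree $e\geq d-n$ vanishing on $\RP$ equals $\sum_j g_j\omega_j$ for suitable $g_j$.
So the ideal $(\omega_1,\ldots,\omega_N)$ agrees with the ideal of $\RP$ in all degrees $e\geq d-n$.
It follows that the two ideals define the same scheme, and that the $\omega_j$ span $H^0(\PP^n,\mathcal{I}_{\RP}(d-n))$.
They are linearly independent, since $\omega_j(v_i)\neq0$ exactly when $i=j$.
\end{proof}

\end{document}
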